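\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\Ko}{\mathrm{Ko}}
\newcommand{\Mu}{\mathrm{Mu}}
\newcommand{\BH}{\mathrm{BH}}

\title[Extensions of $M_{20}$ acting on K3 surfaces]{Finite extensions of
$\boldsymbol{M_{20}}$ acting on K3 surfaces: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

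\begin{document}

\begin{abstract}
Bonnaf\'e and Sarti, and independently Brandhorst and Hashimoto, classified
the K3 surfaces with a finite group of automorphisms strictly containing the
Mathieu group $M_{20}$: there are three surfaces and three groups. We give a
short proof, in which every computation is done by hand. The invariant lattice
of $M_{20}$, which both earlier proofs quote, is obtained here from a Kummer
surface and one element of order $5$. The three surfaces then correspond to the
three kinds of axes of a square, and the three groups to the three classes of
cyclic subgroups of even order in $\SG_4$. Existence follows from a quartic and
from two arrangements of six lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface and let $\omega_X$ span its space of holomorphic
$2$-forms. A finite group $G\subset\Aut(X)$ acts on $\omega_X$ through a
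character $\alpha$, which gives an exact sequence
\[
1\longrightarrow G_0\longrightarrow G\stackrel{\alpha}{\longrightarrow}
\mu_m\longrightarrow 1 .
\]
The kernel $G_0$ is the \emph{symplectic part} of $G$. Mukai
\cite[Theorem~0.3]{mukai} proved that
\begin{equation}\label{eq:mukai}
|G_0|\le 960,\quad\text{and}\quad G_0\simeq M_{20}\ \text{ if }\ |G_0|=960 .
\end{equation}
Kondo \cite{kondo} showed that $|G|\le 3840$, with equality for a single pair
$(X,G)$, in which $G_0\simeq M_{20}$. Bonnaf\'e and Sarti \cite{BS} then
determined the invariant N\'eron--Severi group and the transcendental lattice
whenever $G_0\simeq M_{20}$ and $m=2$, and deduced the list of maximal groups
containing $M_{20}$. Brandhorst and Hashimoto \cite{BH} obtained this
independently, as part of a classification of the pairs $(X,G)$ for all eleven
maximal symplectic groups. Projective models in other degrees are studied
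in~\cite{CD}.

In this note we give a simpler proof of the two theorems of \cite{BS}, including
the existence of all the cases. Our Theorem~\ref{thm:main} contains
\cite[Theorem~2.7]{BS}, and our Theorem~\ref{thm:groups} is
\cite[Theorem~6.3]{BS} with the maximality hypothesis removed. (Numbers refer to
the arXiv version of \cite{BS}.)

Both earlier proofs start from the invariant lattice of $M_{20}$, quoted from
\cite{kondo} or from the tables of \cite{hashimoto}, where it is found by means
of Niemeier lattices. The proof in \cite{BS} continues with a case analysis of
binary forms, and relies on Kondo's theorem and on {\sc Magma} for the examples
and the groups. The proof in \cite{BH} extends isometries across the coinvariant
lattice of rank $19$, by a further theorem of \cite{hashimoto}, and then uses the
period map. We need none of these steps. They are replaced by three observations.
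\begin{itemize}
\item Up to scaling, the invariant lattice of $(\ZZ/2\ZZ)^4\subset M_{20}$ is the
even part of a unimodular lattice of rank $7$. There, an isometry of order $5$
is enough to determine the invariant lattice of $M_{20}$.
\item By \eqref{eq:mukai}, counting the elements of $G$ is enough to recognize
$M_{20}$ in an example. No generators of $M_{20}$ have to be found.
\item No non-symplectic involution centralizes $M_{20}$, so the groups can be
read off from $\Out(M_{20})\simeq\SG_4$.
\end{itemize}
Apart from \eqref{eq:mukai} and textbook facts, we quote two results of Nikulin
on abelian groups, recalled in Section~\ref{sec:main}. The theorem of Shioda and
Inose serves only at the end, to pass from transcendental lattices to surfaces.

The idea of viewing $G/G_0$ as a group of rotations of the invariant lattice
comes from \cite{kondo} and \cite[Section~5]{BH}. The three surfaces are not new,
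and only their verification is shortened. The quartic is Mukai's, and its
description by reflections follows \cite[Section~4]{BS}. The coverings branched
along lines are those of Hirzebruch \cite{hirzebruch}; see \cite{BC} for the
complete quadrilateral and its $\SG_5$-symmetry. That the third surface is such a
covering was seen in \cite[Section~5]{BS}, and projective models of Kondo's
surface are given in \cite{BS,BH}.

\bigskip

\noindent{\sc Notation - }
We write $L=H^2(X,\ZZ)$, and $T_X=\NS(X)^\perp$ for the transcendental lattice.
The \emph{norm} of a vector $x$ is $x^2$. If $K$ is a lattice, then $K^\vee$ is
its dual and $K(n)$ is $K$ with the form multiplied by $n$. The hyperbolic plane
is denoted by $U$. We use Hermite's inequality \cite[Chapter~2]{martinet}: a
positive definite lattice of rank $n$ and determinant $D$, integral or not, has a
non-zero vector of norm at most $(4/3)^{(n-1)/2}D^{1/n}$.

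Recall that $M_{20}=E\rtimes\mathrm{SL}_2(\FF_4)$, where $E=\FF_4^2$ and
$\mathrm{SL}_2(\FF_4)\simeq\AG_5$. This group is perfect and has trivial center.
It permutes the $15$ non-trivial characters of $E$ transitively, and an element
of order $5$ fixes none of them. Finally, we set
\[
\Lambda=\{(a,b,c)\in\ZZ^3\mid a+b+c\text{ is even}\},\qquad
(a,b,c)^2=2(a^2+b^2+5c^2).
\]

\section{K3 surfaces acted on by $M_{20}$}\label{sec:main}

In this section $M_{20}$ acts faithfully on a K3 surface $X$. The action is
symplectic because the group is perfect. We use two results of Nikulin.
\begin{itemize}
\item[(N1)] For a finite abelian group acting faithfully and symplectically on a
K3 surface, the action on $L$ depends, up to isomorphism, only on the group
\cite[Theorem~4.7]{nikulin}.
\item[(N2)] A symplectic automorphism of order $5$ has exactly four fixed points
\cite[Section~5]{nikulin}.
\end{itemize}
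The first lemma is known \cite{GS1,GS2}; we include its short proof.

\begin{lemma}\label{lem:kummer}
We have $L^E\simeq U(2)^{3}\oplus\langle-8\rangle$.
\end{lemma}

\begin{proof}
By (N1) we may compute on a Kummer surface $\Km(A)$, with $E$ acting through the
translations by $A[2]$. The sixteen exceptional curves $C_p$ have orthogonal
complement $H^2(A,\ZZ)(2)\simeq U(2)^3$, and $k=\frac12\sum C_p$ belongs to $L$
(see \cite[Section~2.1]{GS2}). The group $E$ acts trivially on this complement
and permutes the $C_p$ transitively. So an element of $L^E$ has the form
$u+\lambda k$, with $u$ orthogonal to the $C_p$. Its product with $C_p$ is
$-\lambda$, whence $\lambda\in\ZZ$ and $u\in U(2)^3$. Lastly, $k^2=-8$.
\end{proof}

It follows that $Q=(L^E)^\perp\otimes\CC$ has dimension $15$. As an $E$-module it
is a sum of non-trivial characters, which $M_{20}$ permutes transitively, so each
of them occurs once. Therefore
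\begin{equation}\label{eq:Q}
\text{\it $Q$ is an irreducible $M_{20}$-module, and elements of order $5$ have
trace $0$ on it.}
\end{equation}

\begin{lemma}\label{lem:five}
Let $I$ be a unimodular lattice of signature $(3,4)$. Let $\sigma$ be an isometry
of order $5$ whose fixed lattice $P$ is positive definite of rank $3$. Then
$P\simeq\langle1\rangle\oplus\langle1\rangle\oplus\langle5\rangle$.
\end{lemma}

\begin{proof}
The lattice $C=P^\perp$ is negative definite of rank $4$, and $\sigma$ has
characteristic polynomial $1+t+\dots+t^4$ on it. Since $I$ is unimodular, its
orthogonal projections are $P^\vee$ and $C^\vee$. This gives the usual isomorphism
$P^\vee/P\simeq C^\vee/C$, which changes the sign of norms modulo $\ZZ$. Moreover
$(1-\sigma)C^\vee=(1-\sigma)I\subset C$, and $1-\sigma$ has determinant $5$ on
$C$. Hence $\det C\le5$.

For $r\in C$, the relation $\sum_k\sigma^kr=0$ gives
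\[
r^2=-2\,(r\cdot\sigma r+r\cdot\sigma^2r).
\]
So $C$ is even. As $(4/3)^{3/2}5^{1/4}<4$, Hermite's inequality provides $r\in C$
with $r^2=-2$. The integers $r\cdot\sigma r$ and $r\cdot\sigma^2r$ have sum $1$,
and absolute value at most $1$ by the Cauchy--Schwarz inequality. After replacing
$\sigma$ by $\sigma^2$ if necessary, they are equal to $1$ and $0$. Then
$r,\sigma r,\sigma^2r,\sigma^3r$ span a copy of $A_4(-1)$. Its determinant $5$ is
square-free, so $C=A_4(-1)$.

The norms in $A_4^\vee$ are congruent to $4k^2/5$ modulo $\ZZ$, with $k\in\ZZ$.
Thus $\det P=5$, and every norm in $P^\vee$ is congruent to $0$ or $\pm1/5$. By
Hermite's inequality, $P^\vee$ has a non-zero vector $y$ with
\[
y^2\le\tfrac43\cdot5^{-1/3}<\tfrac45 ,
\]
so $y^2=1/5$. The vector $z=5y$ lies in $P$ and satisfies $z^2=5$ and
$z\cdot y=1$. Hence $P=\ZZ z\oplus(P\cap y^\perp)$. The second summand has rank
$2$ and determinant $1$. It contains a vector of norm $1$, again by Hermite's
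inequality, so it is $\langle1\rangle\oplus\langle1\rangle$.
\end{proof}

We recover Kondo's description of the invariant lattice; the Gram matrix used in
\cite{BS} is that of the basis $(1,1,0)$, $(1,-1,0)$, $(-1,0,1)$ of $\Lambda$.

\begin{pro}\label{pro:lattice}
We have $L^{M_{20}}\simeq\Lambda$.
\end{pro}

\begin{proof}
Let $\sigma\in M_{20}$ have order $5$. By (N2) and the Lefschetz formula, its
trace on $L$ is $2$. By \eqref{eq:Q}, its trace on $L^E$ is also $2$. So $\sigma$
acts non-trivially on $L^E$, and $(L^E)^\sigma$ has rank $7-4=3$. On the other
hand, $L^{M_{20}}\otimes\RR$ contains the positive definite $3$-space spanned by
$\operatorname{Re}\omega_X$, $\operatorname{Im}\omega_X$ and an invariant K\"ahler
class. Hence $L^{M_{20}}=(L^E)^\sigma$, and this lattice is positive definite.

Now put $K=L^E(1/2)\simeq U^3\oplus\langle-4\rangle$ and
$I=K+2K^\vee\simeq U^3\oplus\langle-1\rangle$. Then $\sigma$ acts on $I$, and $K$
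is the set of vectors of even norm in $I$. By Lemma~\ref{lem:five}, $K^\sigma$ is
the set of vectors of even norm in
$\langle1\rangle\oplus\langle1\rangle\oplus\langle5\rangle$. This is
$\Lambda(1/2)$.
\end{proof}

We can now state the main theorem. The situation of \cite[Theorem~2.7]{BS}, where
$G=\langle\iota\rangle M_{20}$ for a non-symplectic $\iota$ normalizing $M_{20}$
with $\iota^2\in M_{20}$, is the case $m=2$.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface and let $G\subset\Aut(X)$ be a finite group strictly
containing $M_{20}$. Then $M_{20}$ is the symplectic part of $G$, its index $m$
is $2$ or $4$, and the pair $(\NS(X)^G,\,T_X)$ is one of the following:
\[
(1)\ \ \langle40\rangle,\ \begin{pmatrix}4&0\\0&4\end{pmatrix};\qquad
(2)\ \ \langle4\rangle,\ \begin{pmatrix}4&0\\0&40\end{pmatrix};\qquad
(3)\ \ \langle8\rangle,\ \begin{pmatrix}8&4\\4&12\end{pmatrix}.
\]
Each of the three cases occurs with $m=2$. The value $m=4$ occurs in case $(1)$,
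and in no other.
\end{theorem}

\begin{proof}
The examples are given in Sections~\ref{sec:kondo}, \ref{sec:mukai}
and~\ref{sec:bh}. We prove the rest here.

By \eqref{eq:mukai} we have $G_0=M_{20}$, so the cyclic group $G/M_{20}$ acts on
$L^{M_{20}}=\Lambda$. A generator fixes a $G$-invariant K\"ahler class $\kappa$
and multiplies $\omega_X$ by a primitive $m$-th root of unity. It therefore acts
on $\Lambda\otimes\RR$ as a rotation of order $m\ge2$ with axis $\RR\kappa$.

The shortest non-zero vectors of $\Lambda$ are $(\pm1,\pm1,0)$. They are the
vertices of a square, which the rotation must preserve. If the rotation fixes a
vector normal to the square, then that vector spans its axis, and $m=2$ or $4$.
Otherwise it induces a reflection of the square, and is the half-turn about a
diagonal or a median. Sign changes and the exchange of $a$ and $b$ are isometries
of $\Lambda$. So we may assume that the axis is spanned by one of the primitive
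vectors $h$ below:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{case}&\text{axis}&h&h^2&\text{basis of }\Lambda\cap h^\perp\\ \hline
(1)&\text{normal}&(0,0,2)&40&(1,1,0),\ (1,-1,0)\\
(2)&\text{diagonal}&(1,1,0)&4&(1,-1,0),\ (0,0,2)\\
(3)&\text{median}&(2,0,0)&8&(0,2,0),\ (0,1,1)
\end{array}
\]
Since $h\in\RR\kappa$ has type $(1,1)$, we get $\NS(X)^G=L^G=\ZZ h$. The lattice
$\Lambda\cap h^\perp$ is primitive in $L$, and it spans
$\CC\omega_X\oplus\CC\overline{\omega}_X$ over $\CC$. So it is $T_X$. The bases in
the last column have the stated Gram matrices.
\end{proof}

\section{The example of Kondo}\label{sec:kondo}

Two of the three examples come from the following construction.

\begin{lemma}\label{lem:lines}
Let $V$ be the complement in $\PP^2$ of six distinct lines, no four of them
concurrent. Let $H\subset\Aut(V)$ be a finite group, and let $d$ be the order of
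its abelianization. There are a K3 surface $X$, a morphism $\pi:X\to\PP^2$ of
degree $32$ and a group $G\subset\Aut(X)$ of lifts of the elements of $H$, with an
exact sequence
\[
1\longrightarrow(\ZZ/2\ZZ)^5\longrightarrow G\longrightarrow H\longrightarrow1 .
\]
The character $\alpha$ of $G$ satisfies $\alpha^{2d}=1$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_6$ be equations of the lines. They embed $\CC^3$ as a
subspace $W$ of $\CC^6$. Put
\[
Y=\{[x_1:\dots:x_6]\in\PP^5\mid(x_1^2,\dots,x_6^2)\in W\}.
\]
This is a complete intersection of three quadrics, and its quotient by the group
$N\simeq(\ZZ/2\ZZ)^5$ of sign changes is $\PP(W)=\PP^2$. Locally, $Y$ is obtained
by extracting square roots of the equations of the lines through a given point.
So $Y$ is smooth except above the triple points, where it has nodes
$x^2+y^2=z^2$. Being a complete intersection of type $(2,2,2)$, it is connected,
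has trivial dualizing sheaf, and satisfies $H^1(Y,\mathcal{O}_Y)=0$. Its minimal
resolution $X$ is therefore a K3 surface.

The field $\CC(X)$ is the Galois extension of $\CC(V)$, with group $N$, generated
by the square roots of the $\ell_k/\ell_6$. These functions and the constants
generate the group of units of $\CC[V]$. So $\CC(X)$ is generated by the square
roots of \emph{all} the units, and every automorphism of $V$ extends to it. A
birational self-map of a K3 surface is an automorphism, so the extensions of the
elements of $H$ form the required group $G$. Finally $\alpha^2$ is trivial on $N$,
hence is a character of $H$.
\end{proof}

Take the six lines $u_k=0$ and $u_j=u_k$, for $1\le j,k\le3$ and $j\ne k$. They
form a complete quadrilateral, with only double and triple points, and
\[
V=\{(s,t)\in\CC^2\mid s,t\notin\{0,1\},\ s\ne t\}.
\]
Through $(s,t)\mapsto(0,1,\infty,s,t)$, this is the space of ordered $5$-tuples of
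distinct points of $\PP^1$ up to projective equivalence. So $H=\SG_5$ acts
faithfully on it. Let $(X_\Ko,G_\Ko)$ be the pair given by Lemma~\ref{lem:lines}.

\begin{pro}\label{pro:kondo}
The group $G_\Ko$ contains $M_{20}$ with index $4$. It realizes case $(1)$ of
Theorem~\ref{thm:main}, and so does its subgroup $\ker(\alpha^2)$, for which
$m=2$.
\end{pro}

\begin{proof}
We have $|G_\Ko|=32\cdot120=3840$ and $\alpha^4=1$, so $|\ker\alpha|\ge960$. By
\eqref{eq:mukai}, $\ker\alpha\simeq M_{20}$. Thus $m=4$, which forces case $(1)$.
The subgroup $\ker(\alpha^2)$ acts on $\Lambda$ with the same axis.
\end{proof}

\section{The example of Mukai}\label{sec:mukai}

Let $X_\Mu\subset\PP^3$ be the quartic defined by
\[
f=x_1^4+x_2^4+x_3^4+x_4^4-12\,x_1x_2x_3x_4 .
\]
Up to the sign of one coordinate, this is the equation of \cite[p.~190]{mukai}.
At a singular point we would have $x_k^4=3x_1x_2x_3x_4$ for all $k$. Multiplying
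these four equations gives $x_1x_2x_3x_4=0$, and then all the $x_k$ vanish. So
$X_\Mu$ is a K3 surface.

The form $f$ is invariant under the permutation matrices and under the diagonal
matrices of determinant $1$ with entries in $\mu_4$. These generate a subgroup of
order $24\cdot16=384$ of $\mathrm{PGL}_4(\CC)$. It is also invariant under the
unitary reflections of order $2$ along
\[
(1,-1,0,0),\quad(0,1,-1,0),\quad(0,0,1,-i),\quad\tfrac{i-1}{2}\,(1,1,1,1).
\]
The first two are transpositions, and the third is
$(x_3,x_4)\mapsto(-ix_4,ix_3)$. For the fourth, write $x_k=y_k+s$ with
$\sum y_k=0$, so that the reflection is $s\mapsto-s$. The part of $f$ which is odd
in $s$ is
\[
4s\Bigl(\sum_k y_k^3-3\sum_{j<k<l}y_jy_ky_l\Bigr),
\]
and this is zero by Newton's identity. Let $G_\Mu\subset\mathrm{PGL}_4(\CC)$ be
generated by all these matrices. It is finite, because a K3 surface has no
non-zero vector field.

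\begin{pro}\label{pro:mukai}
The group $G_\Mu$ contains $\SG_5$, and contains $M_{20}$ with index $2$. It
realizes case $(2)$ of Theorem~\ref{thm:main}.
\end{pro}

\begin{proof}
The Hermitian Gram matrix of the four vectors is the Cartan matrix of type $A_4$.
So the reflections generate $\SG_5$, which has trivial center and therefore embeds
in $G_\Mu$. Hence $|G_\Mu|$ is divisible by $384\cdot5=1920$. A matrix fixing $f$
acts on the residue form $\omega_{X_\Mu}$ by its determinant, so the image of
$\alpha$ is $\{\pm1\}$. By \eqref{eq:mukai}, $\ker\alpha\simeq M_{20}$. The
hyperplane class is invariant and has norm $4$, which leaves only case $(2)$.
\end{proof}

\section{The example of Brandhorst and Hashimoto}\label{sec:bh}

A regular icosahedron in $\RR^3$ has six axes joining opposite vertices, and no
three of them are coplanar. The planes orthogonal to these axes define six lines
of $\PP^2$, no three of them concurrent. The rotation group $H=\AG_5$ of the
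icosahedron acts faithfully on $\PP^2$ and permutes the lines. Let
$(X_\BH,G_\BH)$ be the pair given by Lemma~\ref{lem:lines}.

\begin{pro}\label{pro:bh}
The group $G_\BH$ contains $M_{20}$ with index $2$. It realizes case $(3)$ of
Theorem~\ref{thm:main}.
\end{pro}

\begin{proof}
We have $|G_\BH|=32\cdot60=1920$ and $\alpha^2=1$, so $\ker\alpha\simeq M_{20}$ by
\eqref{eq:mukai}. The pull-back under $\pi$ of the class of a line is invariant
and has norm $32$. So $32/h^2$ is the square of an integer, which among
$h^2=40,4,8$ leaves only $h^2=8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Final remarks}

It remains to list the groups and the surfaces. The first lemma is recorded in
\cite{atlas}. For involutions with fixed points, the second is
\cite[Proposition~3.18]{frantzen}, where it is proved by a geometric method.

\begin{lemma}\label{lem:out}
We have $\Out(M_{20})\simeq\SG_4$.
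\end{lemma}

\begin{proof}
Put $S=\mathrm{SL}_2(\FF_4)$. The subgroup $E$ is characteristic. An automorphism
of $M_{20}$ acts on $E$ by a map which normalizes $S$, hence also its commutant
$\FF_4$, and so is semilinear. Every semilinear automorphism of $E$ arises in this
way, and the automorphisms trivial on $E$ are given by $1$-cocycles. Therefore
\[
\Out(M_{20})=H^1(S,E)\rtimes\bigl(\FF_4^\times\rtimes\Aut(\FF_4)\bigr).
\]
Write $S=\langle s,t\mid s^2=t^3=(st)^5=1\rangle$. As $t$ and $st$ have no
eigenvalue $1$, the last two relations put no condition on a cocycle. The first
one says that its value at $s$ lies on the line $\ker(1+s)$. So the cocycles have
dimension $3$ over $\FF_4$, while the coboundaries have dimension $2$. Thus
$\Out(M_{20})$ is the group of semi-affine maps of the line $\FF_4$, which is
$\SG_4$.
\end{proof}

\begin{lemma}\label{lem:centralizer}
If $M_{20}$ acts faithfully on a K3 surface, then no involution of the surface
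commutes with it.
\end{lemma}

\begin{proof}
Let $\iota$ be such an involution. It is not in $M_{20}$, so the proof of
Theorem~\ref{thm:main} applies to $\langle\iota\rangle\times M_{20}$, and $\iota$
acts on $\Lambda$ as the half-turn about $h$. In each row of the table, the vector
$v=(1,0,1)$ satisfies $2\,v\cdot h=h^2$, so $\iota v=h-v$. By \eqref{eq:Q} and
Schur's lemma, $\iota$ acts on $Q$ by a sign $\varepsilon$.

By Lemma~\ref{lem:kummer}, $v/2\in(L^E)^\vee$. Since $L$ is unimodular, there is
$w\in L$ with $w-v/2\in Q$. Then $L$ contains
\[
\iota w-\varepsilon w=\frac{\iota v-\varepsilon v}{2}
=\frac h2-\frac{1+\varepsilon}{2}\,v .
\]
So $h/2\in L$, whereas $h$ is primitive.
\end{proof}

\begin{theorem}\label{thm:groups}
Let $X$ be a K3 surface and let $G\subset\Aut(X)$ be a finite group strictly
containing $M_{20}$. Then $X$ is isomorphic to exactly one of $X_\Ko$, $X_\Mu$,
$X_\BH$, and $G$ is isomorphic to exactly one of $G_\Ko$, $G_\Mu$, $G_\BH$.
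\end{theorem}

\begin{proof}
By \cite[Theorem~4]{SI}, K3 surfaces of Picard number $20$ are classified by their
oriented transcendental lattices. The three lattices of Theorem~\ref{thm:main}
have different determinants. Each has an isometry reversing the orientation,
induced by $a\leftrightarrow b$ in case $(1)$ and by $c\mapsto-c$ in the other two
cases. This proves the assertion about $X$.

The centralizer of $M_{20}$ in $G$ embeds in $G/M_{20}$, which has order $2$ or
$4$. By Lemma~\ref{lem:centralizer} it is trivial. So $G$ is isomorphic to the
preimage in $\Aut(M_{20})$ of a cyclic subgroup of order $2$ or $4$ of
$\Out(M_{20})\simeq\SG_4$. Up to conjugacy there are three such subgroups,
generated by $(12)$, $(12)(34)$ and $(1234)$. Hence there are at most three
groups.

Our three examples are pairwise non-isomorphic. Indeed, only $G_\Ko$ has order
$3840$. The group $G_\Mu$ contains $\SG_5$, while an extension of $\AG_5$ by a
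$2$-group, such as $G_\BH$, does not: $\SG_5$ has no non-trivial normal
$2$-subgroup, so it would embed in $\AG_5$.
\end{proof}

In particular, these are the groups denoted by $G_\Ko$, $PG_\Mu$ and $PG_\BH$ in
\cite{BS}. By Theorem~\ref{thm:main}, each of them is a maximal finite subgroup of
the automorphism group of the surface on which we constructed it.

\begin{remark}
The abstract group does not always determine the surface. The preimage of $\AG_5$
in $G_\Ko$ has order $1920$, contains $M_{20}$, and is an extension of $\AG_5$ by
a $2$-group. By Theorem~\ref{thm:groups} and its proof, it is isomorphic to
$G_\BH$. So $G_\BH$ acts faithfully on $X_\Ko$ as well as on $X_\BH$. This
disagrees with the assertion about $PG_\BH$ in \cite[Proposition~6.2]{BS}, whose
proof uses a {\sc Magma} check that this group does not embed in $G_\Ko$. The
statements of \cite[Theorems~2.7 and~6.3]{BS} are not affected.
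\end{remark}

\end{document}
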